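\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\dir}{\mathfrak d}
\newcommand{\fC}{\mathfrak C}

\begin{document}
\title{Sparse Functional Linear Regression with Isotropic Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider functional regression in which the design is an isotropic subgaussian random field on $\R^d$, $d\ge2$, observed on a fine grid of $p$ points, and the slope is close to a sum of $k$ spikes. We construct a polynomial-time estimator that satisfies an oracle inequality with remainder $(k\log p)^{O(\log 2k)}/n$ for \emph{every} such design. The covariance is unknown, its spectrum may be singular, and the spikes need not be separated. For the usual covariance models, including all those with radially nonincreasing spectral density, the remainder is $(k\log p)^{O(1)}/n$. The estimator locates the spikes by a vote among directions. Its analysis rests on a bound for the concentration of a sum of $k$ plane waves on a sphere, uniform over all wave vectors.

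\smallskip
\noindent\textbf{Keywords:} Functional regression, sparse recovery, oracle inequality, correlated design, isotropic random fields.

\noindent\textbf{Mathematics Subject Classification:} 62J05, 62G05, 62M40, 42B10.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Suppose that a real response $Y$ is to be predicted from a random field $X=\{X(t):t\in\R^d\}$, given $n\ge2$ independent copies of $(X,Y)$. Let $f_*(X)=\E(Y|X)$. The problem is sparse if $f_*$ is close to a functional
\[
f_\Lambda(X)=\sum_{i=1}^k a_iX(t_i),\qquad \Lambda=\sum_{i=1}^k a_i\delta_{t_i},
\]
with a small number $k$ of ``spikes'' $t_i$ in the unit ball $\mathbb T$. We write $\|\Lambda\|_1=\sum|a_i|$ and $\sigma_Y^2=\operatorname{Var}Y$. Errors are measured in the $L_2$-norm $\|\cdot\|$ with respect to a new observation.

Exhaustive search over the $k$-subsets of a grid of $p$ points has squared error of order $k\log p/n$, but takes time $p^k$. The standard theory of the LASSO \cite{BRT} does not apply, because nearby values of $X$ are almost collinear. Koltchinskii and Minsker \cite{KM} developed a theory of $L_1$-penalization for such designs. Their main example is a stationary field with spectral density comparable to $(1+|\xi|^2)^{-\alpha}$. For well separated spikes of bounded total mass they obtained the rates $n^{-2\alpha/(2\alpha+d)}$ and $n^{-(2\alpha+d)/(2\alpha+2d)}$ \cite[Theorems 6.2 and 6.3]{KM}.

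This leaves a basic question. Can a computationally efficient method reach the parametric rate, and are conditions on the spectrum and on the spikes needed for this? We show that symmetry can replace all these conditions. For every isotropic design in a fixed dimension $d\ge2$, a single polynomial-time estimator satisfies
\begin{equation}\label{main}
\|\hat f-f_*\|^2\le(1+o(1))\inf_\Lambda\|f_\Lambda-f_*\|^2+(k\log p)^{O(\log2k)}\,\frac{\sigma_Y^2}{n}
\end{equation}
with high probability. The positions and signs of the spikes are arbitrary, and their total mass may be any fixed power of $n$. The factor in the remainder is polynomial in $k$ and $\log p$ for the Mat\'ern, Gaussian and Cauchy covariances, among many others. In the same setting, the LASSO can fail completely for $k=2$ (Proposition \ref{lasso}).

The slowness of the LASSO for correlated designs is well documented \cite{DHL,KKMR1}. Kelner, Koehler, Meka and Rohatgi gave efficient alternatives when the dependency graph of the design has small treewidth \cite{KKMR1}, and when the covariance has few outlying eigenvalues or few latent factors \cite{KKMR2,KKMR3}. Chandrasekaran, Meka and Stavropoulos \cite{CMS} allow any design, but require a random support. For a spectral density comparable to a power, one can restore good conditioning by passing to wavelets, as is done for the random walk in \cite{KKMR1}. We know of no such change of basis for a general isotropic field, for instance a superposition of random waves whose spectrum lies on many spheres.

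Guarantees for the continuous LASSO in super-resolution assume separation \cite{CFG,TBR,PKP}. Separation has been removed when the observed frequencies fill an interval \cite{CKPS,Ost,CCSW}. Those arguments use translations in the frequency domain, which a sphere does not admit.

Our method screens the features and then applies least squares, in the spirit of \cite{FL}. As in \cite{KPS}, the spikes are sought in the cross-covariance of $Y$ and $X$. The difficulty is that correlations may decay slowly, so that a strong spike is visible far from its location and hides the weak ones. Isotropy resolves this: \emph{a distant spike is visible only in two directions, whereas a nearby group of spikes is visible in many}. We therefore let directions vote, as in the Hough transform \cite{DH}. The main analytic task is to show that $k$ spikes cannot cancel each other in almost all directions.

We have not proved a bound polynomial in $k$ for all isotropic designs. The exponents we obtain are also large, so the estimator is not meant for practical use in this form.

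The following assumptions are used throughout.

\begin{assumption}\label{A1}
We have $d\ge2$ and $\E X(s)X(t)=K(|s-t|)$, with $K$ continuous and $K(0)=1$. The variables $Y$ and $X(t)$ are centered and lie in a closed subspace $\mathcal L\subset L_2(\mathbb P)$ that is subgaussian: $\E e^{\eta}\le e^{\Gamma\E\eta^2}$ for all $\eta\in\mathcal L$.
\end{assumption}

\begin{assumption}\label{A2}
Numbers $A\ge n$ and $0<h\le1/A$ are given such that $\|X(s)-X(t)\|\le A^{-4}$ for $|s-t|\le h$. The field is observed on an $h$-net $\mathcal G$ of the ball $\{|t|\le3\}$, consisting of $p\asymp h^{-d}$ points.
\end{assumption}

The second assumption only fixes the resolution of the grid. The number $A$ will bound $\|\Lambda\|_1/\sigma_Y$. Put
\[
\eps=A^{-2},\qquad D=\lceil2\log_2(1/h)\rceil\asymp\log p,
\]
so that $2^{-D}\le\eps$. If $K$ is H\"older continuous and $A$ is a power of $n$, one can take $p=n^{O(1)}$ and $D=O(\log n)$. Constants $C,c,\fC$ depend only on $d$ and $\Gamma$, and $C,c$ may change from line to line. Running time is counted in arithmetic operations.

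\section{Directivity coefficient and the estimator}

Let $e_t(\xi)=e^{i\ip t\xi}$, and let $\mu$ be the uniform probability measure on the unit sphere $\Sph\subset\R^d$. By Bochner's theorem, $K(|t|)=\int e_t\,d\nu$. By isotropy, $\nu$ is the law of $r\theta$, where $\theta\sim\mu$ and $r\ge0$ is independent of $\theta$ with some law $\rho$. Nothing is assumed about $\rho$.

The isometry $X(t)\mapsto e_t$ identifies the closed complex span of the field with $L_2(\nu)$. We use it without further comment. In particular, $f_\Lambda$ is identified with $\hL=\sum a_ie_{t_i}$.

Let $\vartheta(x)=e^{-1/x}/(e^{-1/x}+e^{-1/(1-x)})$. Put $w(r)=\cos(\frac\pi2\vartheta(|\log_2r|))$ on $[1/2,2]$ and $w=0$ elsewhere. Then $|w^{(l)}|\le C^{l+1}(l!)^2$ for all $l$. The functions $W_j(\xi)=w^2(2^{-j}|\xi|)$, $j\in\mathbb Z$, sum to $1$ for $\xi\ne0$. Define
\[
\|F\|_{j,\theta}^2=\int|F(r\theta)|^2W_j(r\theta)\,\rho(dr),\qquad
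\|F\|_j^2=\int\|F\|_{j,\theta}^2\,\mu(d\theta),
\]
and $[\Lambda]_j=\|\hL\|_j+\eps\|\Lambda\|_1$.

\begin{definition}
The directivity coefficient $\dir(S)$ of a finite set $S\subset\R^d$ is the smallest $N\ge1$ such that
\[
\sup_{\theta\in\Sph}\|\hL\|_{j,\theta}\le N[\Lambda]_j
\]
for all $j\in\mathbb Z$ and all signed measures $\Lambda$ supported on $S$.
\end{definition}

This coefficient compares the energy in the strongest direction with the average energy. It takes the place of the alignment coefficient of \cite{KM}.

The estimator has one tuning parameter, an integer $Q\ge\fC D$. If $n<Q^{\fC}$, set $\hat f=0$. Otherwise let
\begin{gather*}
m=Q^{c_1},\qquad M=m^{c_2},\qquad L=6m^4,\qquad \beta=Q^{-8},\\
j_0=\lceil3\log_2m\rceil,\qquad J=j_0\vee\lceil\log_2(1/h)\rceil .
\end{gather*}
The integers $c_1,c_2$ depend only on $d$ and $\Gamma$ and are fixed in the proof. The \emph{centers of level $j$} are the points $z\in2^{-j}\mathbb Z^d$ with $|z|\le2$.

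A \emph{feature} at such a center is a function $\Psi(\xi)=e_z(\xi)\Phi(2^{-j}\xi)$ of one of two kinds. The \emph{local features} have
\[
\Phi(\xi)=W_0(\xi)(i\xi)^\alpha/\alpha!,\qquad \alpha\in\mathbb N^d,\ |\alpha|\le m,
\]
except that at level $j_0$ the factor $W_0$ is replaced by $U=1-\sum_{l\ge1}W_l$. The \emph{directional features} in direction $\omega\in\Sph$ have
\[
\Phi(\xi)=W_0(\xi)\,T_l(|\xi|-1)\,\kappa(\ip{\xi/|\xi|}\omega),\qquad 0\le l\le m.
\]
Here $T_l$ is the Chebyshev polynomial, and $\kappa(s)$ is the multiple of $(1+s)^m$ with $\int\kappa(\ip\theta\omega)\mu(d\theta)=1$. Note that $\kappa\le m^C$ on $[-1,1]$.

Write $\Phi=\int\phi(t)e_t\,dt$, and let $t^\circ$ be a point of $\mathcal G$ nearest to $t$. The observable version of $\Psi$ is
\[
\widetilde\Psi=\int_{|t|\le m^3}\phi(t)\,X\big((z+2^{-j}t)^\circ\big)\,dt .
\]

\emph{Voting.} Draw $\omega_1,\dots,\omega_m$ independently from $\mu$. For $j_0<j\le J$, a center $z$ of level $j$ and a direction $\omega$, let $\Psi_0,\dots,\Psi_m$ be the directional features. On the first half of the sample, regress $Y$ by complex least squares on
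\begin{equation}\label{jitter}
\widetilde\Psi_l+\eps g_l,\qquad 0\le l\le m,
\end{equation}
where the $g_l$ are independent standard normal variables, drawn anew for each observation. Let $\hat q(j,z,\omega)$ be the empirical $L_2$-norm of the fit. The \emph{score} of $z$ is the $\beta m$-th largest of the numbers $\hat q(j,z,\omega_i)$, $i\le m$. At each level select the $M$ centers of highest score, or all centers if there are fewer.

\emph{Fitting.} Take all centers of level $j_0$. At each level $j_0<j\le J$, take the centers within distance $3QL2^{-j}$ of a selected one. Let $V$ be the span of the observable local features at these centers; these features are real. The estimator $\hat f$ is the least squares fit of $Y$ in $V$ on the second half of the sample.

The procedure does not use $K$. Each $\widetilde\Psi$ is a linear combination of the values of $X$ on $\mathcal G$. Its coefficients are needed only to accuracy $\eps^2/p$, which Riemann sums provide in polynomial time. Since $Q^{\fC}\le n\le A\le1/h$, the running time is at most $Cp^C$, with $C$ independent of $Q$.

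\section{Basic oracle inequality}

Let $\mathbb D_Q$ be the set of measures $\Lambda$ whose support $S\subset\mathbb T$ satisfies $\operatorname{card}S\le Q$ and $\dir(S)\le Q$, and for which $\|\Lambda\|_1\le A\sigma_Y$.

\begin{theorem}\label{oracle}
There is a constant $\fC$ such that, for every integer $Q\ge\fC D$, with probability at least $1-e^{-Q}$,
\[
\|\hat f-f_*\|^2\le\Big(1+\frac1Q\Big)\inf_{\Lambda\in\mathbb D_Q}\|f_\Lambda-f_*\|^2+Q^{\fC}\frac{\sigma_Y^2}n .
\]
\end{theorem}

The regression function need not be sparse or linear. As in \cite{KM}, the remainder is proportional to the variance of $Y$.

\section{Bounding the directivity coefficient}

\subsection{Arbitrary isotropic designs}

\begin{theorem}\label{sphere}
For all integers $k,D\ge1$ and every measure $\Lambda$ on $\R^d$ with at most $k$ atoms,
\begin{equation}\label{nik}
\sup_{\Sph}|\hL|\le(2kD)^{C\log2k}\big(\|\hL\|_{L_2(\mu)}+2^{-D}\|\Lambda\|_1\big).
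\end{equation}
Consequently, $\dir(S)\le(2kD)^{C\log2k}$ for every isotropic design and every set $S$ of at most $k$ points.
\end{theorem}

For $d=3$, the ratio $\sup_\Sph|\hL|^2/\|\hL\|_{L_2(\mu)}^2$ is known as the directivity of an antenna array with $k$ elements. It can approach $k^2$ for collinear arrays with complex weights \cite{Uz}. For any array, the optimal gain in a given direction equals $k$ on average over directions \cite{GM}. Inequality \eqref{nik} controls every direction and every geometry.

\subsection{Polynomial bounds}

Call $K$ \emph{extendable} if $K(|s-t|)$ is also a covariance on $\R^{d+1}$. All covariance models that are valid in every dimension are extendable. So is every $K$ with radially nonincreasing spectral density, because the uniform law on a ball of $\R^d$ is a projection of the uniform law on a sphere of $\R^{d+2}$.

\begin{theorem}\label{poly}
Let $\operatorname{card}S\le k$. If $K$ is extendable, or if $S$ lies in a hyperplane, then $\dir(S)\le(2kD)^C$.
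\end{theorem}

\section{Isotropic fields and finite designs}

Theorems \ref{oracle}, \ref{sphere} and \ref{poly} together give the precise form of \eqref{main}.

\begin{theorem}\label{final}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Given $k\ge1$, take $Q=\lceil(2kD)^{C\log2k}\rceil$ with $C$ large enough. If $K$ is extendable, one may take $Q=\lceil(2kD)^C\rceil$. Then $\hat f$ is computable in time $Cp^C$ and, with probability at least $1-e^{-Q}$,
\[
\|\hat f-f_*\|^2\le\Big(1+\frac1Q\Big)\inf_\Lambda\|f_\Lambda-f_*\|^2+Q^{\fC}\frac{\sigma_Y^2}n .
\]
The infimum is over all measures on $\mathbb T$ with at most $k$ atoms and $\|\Lambda\|_1\le A\sigma_Y$.
\end{theorem}

For $p=n^{O(1)}$, the remainder is $\sigma_Y^2n^{-1+o(1)}$ whenever $\log k=o(\sqrt{\log n})$. For extendable $K$ this holds whenever $k=n^{o(1)}$.

If the covariance is known, neither a fine grid nor exact isotropy is required.

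\begin{corollary}\label{finite}
Let $K,A,h$ be as in Assumptions \ref{A1} and \ref{A2}. Let $t_1,\dots,t_N\in\mathbb T$ be arbitrary, and put $\Sigma_0=(K(|t_i-t_l|))_{i,l}$. Suppose that $Z\sim\mathcal N(0,\Sigma)$, where $\Sigma_0\preceq\Sigma\preceq\gamma\Sigma_0$ and $K,\Sigma$ are known. Let $Y=\ip aZ+\eta$, where $\eta$ is independent centered Gaussian noise, $a$ is $k$-sparse and $\|a\|_1\le A\sigma_Y$.

From $n$ copies of $(Z,Y)$ one can compute, in time polynomial in $N$ and $1/h$, a vector $\hat a$ with
\[
(\hat a-a)^\top\Sigma(\hat a-a)\le\gamma\,Q^{\fC}\sigma_Y^2/n
\]
with probability at least $1-e^{-Q}$. Here $Q$ is as in Theorem \ref{final}, and the polynomial choice is also allowed if the $t_i$ lie in a hyperplane.
\end{corollary}

\begin{proof}
Represent $Z$ as $(X(t_i))_i+Z'$, where $X$ is a Gaussian field with covariance $K$ and $Z'\sim\mathcal N(0,\Sigma-\Sigma_0)$ is independent of it. For each observation, draw $X|_{\mathcal G}$ from its conditional law given $Z$. This yields a sample from $(X|_{\mathcal G},Y)$, and $\E(Y|X)=\sum a_iX(t_i)$. Project $\hat f$ orthogonally onto the span of the $X(t_i)$, and let $\hat a$ be the coefficients. Then $(\hat a-a)^\top\Sigma_0(\hat a-a)\le\|\hat f-f_*\|^2$, and Theorems \ref{oracle}, \ref{sphere} and \ref{poly} apply.
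\end{proof}

The classical condition that $\Sigma$ be comparable to the identity can thus be replaced by comparability to any isotropic kernel in fixed dimension. For a known Gaussian design this covers the stationary model of \cite[Theorem 6.3]{KM}. It includes dimension one, by placing the points on a line in the plane.

The next statement adapts a familiar obstruction \cite{DHL,KKMR1} to a design treated in \cite{KM}.

\begin{proposition}\label{lasso}
Let $X$ be Gaussian with $K(r)=e^{-r}$. There is a measure $\Lambda$ with two atoms, $\|f_\Lambda\|=1$ and $\|\Lambda\|_1\le2n^2$, such that the following holds for $Y=f_\Lambda(X)+\eta$ with independent standard normal $\eta$. With probability at least $1-Ce^{-cn}$, for all $\lambda>0$, every minimizer $\Lambda_\lambda$ of
\[
\frac1n\sum_{i\le n}\Big(Y_i-\int X_i\,d\Lambda'\Big)^2+\lambda\|\Lambda'\|_1
\]
over signed measures $\Lambda'$ on $\mathbb T$ satisfies $\|\int X\,d\Lambda_\lambda-f_\Lambda\|\ge1-C/n$.
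\end{proposition}

\begin{proof}
Take $|t|=n^{-4}$ and $f_\Lambda=(X(t)-X(0))/\|X(t)-X(0)\|$. The denominator is at least $|t|^{1/2}$, so $|\E X(s)f_\Lambda|\le n^{-2}$ for all $s$.

On $2n$ collinear points with spacing $1/(2n)$, the covariance matrix of $X$ has smallest eigenvalue at least $c/n$. With probability $1-Ce^{-cn}$, the corresponding $n\times2n$ data matrix therefore has all its $n$ singular values at least $c$, and $\sum Y_i^2\le Cn$. The data are then interpolated by a measure of norm at most $Cn$. Hence $\|\Lambda_\lambda\|_1\le Cn$ and $|\ip{\int X\,d\Lambda_\lambda}{f_\Lambda}|\le C/n$.
\end{proof}

In this example, Theorem \ref{final} gives squared error $(\log n)^{O(1)}/n$.

\section{Proofs of the main results}

\subsection{Preliminaries}

We use Markov's inequality: a polynomial $P$ of degree $l$ satisfies $\sup|P'|\le l^2\sup|P|$ on $[-1,1]$.

\begin{lemma}\label{osc}
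Let $g$ be a polynomial of degree at most $l$, $l\ge1$, with $|g|\le1$ on $\Sph$. Let $|t|\ge3l^2$ and $v=t/|t|$. Suppose that $g(\theta)=O((1-\ip\theta v^2)^b)$ on $\Sph$ for an integer $b\ge0$. Then
\[
\Big|\int g\,e_t\,d\mu\Big|\le C2^{-b}|t|^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
The average $\bar g(s)$ of $g$ over $\{\theta\in\Sph:\ip\theta v=s\}$ is a polynomial of degree at most $l$. It is bounded by $1$ on $[-1,1]$ and vanishes to order $b$ at $\pm1$. By Markov's inequality, for $y\ge0$,
\[
|\bar g(\pm1+iy)|\le\sum_{u\ge b}\frac{(l^2y)^u}{u!}\le2^{-b}e^{2l^2y}.
\]
The integral is a constant times $\int_{-1}^1\bar g(s)(1-s^2)^{(d-3)/2}e^{i|t|s}ds$. Moving the contour to the half-lines $\pm1+iy$ bounds it by
\[
C2^{-b}\int_0^\infty e^{-|t|y/3}\big(y\sqrt{4+y^2}\big)^{(d-3)/2}dy\le C2^{-b}|t|^{-(d-1)/2}.\qedhere
\]
\end{proof}

The \emph{$r$-clusters} of a finite set are the connected components of the graph that joins points at distance less than $r$. Distinct clusters are at distance at least $r$. If the set has $k$ points, each cluster has diameter at most $kr$.

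Distant sources of small diameter are known to have almost orthogonal far fields \cite{GHS}. In the next lemma the diameters play no role.

\begin{lemma}\label{clusters}
Let $\Lambda$ have at most $k$ atoms, let $N\ge1$, and put $L_0=(2kD)^{C_0}N^{4/(d-1)}$ with a large constant $C_0$. Let $\Lambda_c$ be the restrictions of $\Lambda$ to the $2^{-j}L_0$-clusters of its support. Suppose that
\begin{equation}\label{hyp}
\sup_\theta\|\hL_c\|_{j,\theta}\le N[\Lambda_c]_j
\end{equation}
for all clusters except at most one. Then $\sum_c[\Lambda_c]_j\le2\sqrt k\,[\Lambda]_j$. This holds for any $\rho$, any $D\ge1$ and any $\eps\ge2^{-D}$.
\end{lemma}

\begin{proof}
By dilation we may take $j=0$, and we drop this index from $[\cdot]_j$. Fix two clusters $c\ne c'$, labelled so that $c$ satisfies \eqref{hyp}.

Let $P(\cos x)=(\sin lx/(l\sin x))^{2d}$. This polynomial has degree at most $2dl$, maps $[-1,1]$ into $[0,1]$, and equals $1$ at $\pm1$. Moreover, $\int P(\ip\theta v)\,d\mu\le Cl^{1-d}$ for $v\in\Sph$. Put
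\[
g(\theta)=\prod_v\big(1-P(\ip\theta v)\big)^b,
\]
where $v$ runs over the directions of $t-t'$ with $t$ in $c$ and $t'$ in $c'$. Then $0\le g\le1$, $\deg g\le2dlbk^2$ and $\int(1-g)\,d\mu\le Cbk^2l^{1-d}$. With a large constant $C'$, choose
\[
b=2D+\lceil\log_2(C'k)\rceil,\qquad l=\lceil(C'bk^4N^2)^{1/(d-1)}\rceil .
\]
For $C_0$ large we have $L_0\ge6(\deg g)^2$.

Split $\int\hL_c\overline{\hL_{c'}}W_0\,d\nu$ into two parts by writing $1=g+(1-g)$ in the angular variable. In the first part, Lemma \ref{osc} applies to each vector $r(t-t')$ with $r\in[1/2,2]$. This part is therefore at most $C2^{-b}\|\Lambda_c\|_1\|\Lambda_{c'}\|_1$ in modulus. By the Cauchy--Schwarz inequality, the second part is at most
\[
\int\|\hL_c\|_{0,\theta}\|\hL_{c'}\|_{0,\theta}(1-g)\,d\mu\le N[\Lambda_c][\Lambda_{c'}]\Big(\int(1-g)\,d\mu\Big)^{1/2}.
\]
Each bound is at most $[\Lambda_c][\Lambda_{c'}]/(16k)$. Summing over pairs gives
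\[
\sum_c\|\hL_c\|_0^2\le\|\hL\|_0^2+\tfrac18\sum_c[\Lambda_c]^2 .
\]
Hence $\sum_c[\Lambda_c]^2\le2[\Lambda]^2+\frac14\sum_c[\Lambda_c]^2$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{oracle}}

If $n<Q^{\fC}$, the bound holds because $\|f_*\|\le\sigma_Y$. So assume that $n\ge Q^{\fC}$. We choose $c_1$, then $c_2$, and $\fC$ last. Thus $Q$ exceeds any given constant and $n$ exceeds any given power of $m$. In Steps 1--4, the constants $C$ do not depend on $c_1$ or $c_2$.

Fix $\Lambda\in\mathbb D_Q$, with support $S$, that attains the infimum up to $\sigma_Y^2/n$. Put
\[
u=f_*-f_\Lambda,\qquad R=\|u\|,\qquad \tau_0=m\sigma_Y/\sqrt n,\qquad \tau=\tau_0+R/B .
\]
Here $B=Q^2m^{C_1}$, and $C_1$ is the integer constant in \eqref{small} below. Since $\eps\|\Lambda\|_1\le\sigma_Y/n$, every term of the form $m^C\eps\|\Lambda\|_1$ is at most $\tau_0/2$. When a level $j$ is fixed, we measure lengths in units of $2^{-j}$ and frequencies in units of $2^j$.

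\medskip
\emph{Step 1. Distant spikes are visible in few directions.}
Let $E_{j,z,\omega}$ be the span of the directional features. Its elements are
\[
\Psi(r\theta)=e_z(r\theta)\,w^2(r)P(r)\,\kappa(\ip\theta\omega),\qquad\deg P\le m,
\]
and they satisfy $\|\Psi\|\ge\|w^2P\|_{L_2(\rho)}$.

Call $\omega$ \emph{blocked} at $z$ if it lies within $m^{-1/4}$ of $\pm(t-z)/|t-z|$ for some $t\in S$ with $|t-z|\ge L$. For $c_1\ge40$, the blocked directions have measure at most $CQm^{-1/4}\le\beta/4$. We claim that
\begin{equation}\label{far}
|\ip{e_t}\Psi|\le m^C\eps\|\Psi\|,\qquad\Psi\in E_{j,z,\omega},
\end{equation}
if $\omega$ is not blocked, $t\in S$ and $|t-z|\ge L$.

Let $v=(t-z)/|t-z|$ and $g(\theta)=(1-\ip\theta v^{2m})^D$. Every $\theta\in\Sph$ is at distance at least $m^{-1/4}/2$ either from $\omega$ or from both of $\pm v$. Therefore
\[
\kappa(\ip\theta\omega)(1-g(\theta))\le m^CD\Big(1-\frac{|\theta-\omega|^2}4\Big)^m\ip\theta v^{2m}\le m^Ce^{-\sqrt m/16}\le m^C\eps .
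\]
The polynomial $\kappa(\ip\cdot\omega)g$ has degree at most $m^2$. Lemma \ref{osc} with $b=D$ now gives $|\int\kappa(\ip\cdot\omega)e_{r(t-z)}\,d\mu|\le m^C\eps$ for $r\in[1/2,2]$. Integrating in $r$ proves \eqref{far}.

Similarly, apply Lemma \ref{osc} with $b=0$ on each sphere, and then the Cauchy--Schwarz inequality in $r$. For $\Psi\in E_{j,z,\omega}$, $\Psi'\in E_{j,z',\omega'}$ and $|z-z'|\ge L$, this gives
\begin{equation}\label{decay}
|\ip\Psi{\Psi'}|\le m^C|z-z'|^{-1/2}\|\Psi\|\|\Psi'\| .
\end{equation}

\medskip
\emph{Step 2. Accuracy of the votes.}
Let $q=q(j,z,\omega)$ be the norm of the orthogonal projection of $Y$ onto the span of the variables \eqref{jitter}. For $y\in\mathbb C^{m+1}$, put $\Psi_y=\sum y_l\Psi_l$ and $Z_y=\sum y_l(\widetilde\Psi_l+\eps g_l)$. Lemma \ref{discr} gives $\|\sum y_l\widetilde\Psi_l-\Psi_y\|\le\eps|y|/n$. Since the $g_l$ are independent of $(X,Y)$,
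\[
\eps|y|\vee\tfrac12\|\Psi_y\|\le\|Z_y\|\le\|\Psi_y\|+2\eps|y|,\qquad
|\ip Y{Z_y}-\ip{f_*}{\Psi_y}|\le\frac{\sigma_Y}n\|Z_y\| .
\]
Writing $P_E$ for the projection onto $E_{j,z,\omega}$, we obtain
\begin{equation}\label{compare}
q\le2\|P_Ef_*\|+\tau_0,\qquad
|\ip{f_*}{\Psi_y}|\le(q+\tau_0)\big(\|\Psi_y\|+2\eps|y|\big).
\end{equation}

There are at most $e^{CQ}$ pairs $(j,z)$ with $j_0<j\le J$. By Lemma \ref{ls}, with probability at least $1-e^{-Q}/3$,
\begin{equation}\label{votes}
\hat q/2-\tau_0\le q\le2\hat q+\tau_0\quad\text{at all }(j,z,\omega_i).
\end{equation}
For each $(j,z)$, consider the set of blocked directions and the set $\{\omega:q(j,z,\omega)>21\tau\}$. These sets are deterministic. By Hoeffding's inequality, with probability at least $1-e^{-Q}/3$, the fraction of the $\omega_i$ in each of them is within $\beta/2$ of its measure. We assume that both events occur.

\medskip
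\emph{Step 3. Few centers have a high score.}
Fix $j$. At most $Q(3L)^d$ centers are within distance $L$ of $S$. Let $z$ be any other center with score above $10\tau$. Fewer than $\beta m$ of the $\omega_i$ are blocked at $z$, so $\hat q>10\tau$ for some unblocked direction. For this direction, \eqref{votes} and \eqref{compare} give $\|P_Ef_*\|>3\tau/2$, while \eqref{far} gives $\|P_Ef_\Lambda\|\le\tau/2$. Hence there is a unit vector $\Psi^z\in E_{j,z,\omega}$ with $|\ip u{\Psi^z}|>R/B$.

Choose $L'\ge L$, of size at most $m^CB^4$, such that the factor in \eqref{decay} is at most $1/(2B^2)$ when $|z-z'|\ge L'$. Suppose that $2B^2$ of the centers just considered were pairwise $L'$-separated. The Gram matrix of their vectors $\Psi^z$ would have norm at most $2$, and so
\[
2R^2<\sum_z|\ip u{\Psi^z}|^2\le2R^2,
\]
which is impossible. In total, at most $Q(3L)^d+2B^2(3L')^d$ centers have score above $10\tau$. Choose $c_2$ so that $M$ exceeds this number. Then all these centers are selected.

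At an unselected center, fewer than $\beta m$ of the $\omega_i$ thus have $\hat q>10\tau$. By Step 2, $\mu\{q>21\tau\}\le2\beta$. Hence, for every unselected center $z$, the set
\begin{equation}\label{quiet}
\Omega_z=\{\omega\text{ not blocked}:q(j,z,\omega)\le21\tau\}\quad\text{has}\quad\mu(\Omega_z)\ge1-3\beta .
\end{equation}

\medskip
\emph{Step 4. The missed spikes can be discarded.}
Fix $j$. Call a $2L$-cluster of $S$ \emph{found} if it is within distance $\sqrt d$ of a selected center. Let $\Lambda_j$ be the restriction of $\Lambda$ to the clusters that are not found. We show that $W_j\hL_j$ can be almost reproduced from directional features that are weakly correlated with $Y$.

Apply Lemma \ref{clusters} to $\Lambda_j$ with $k=N=Q$. This splits $\Lambda_j$ into measures $\Lambda_c$ whose supports have diameter at most $Q^C$, with
\begin{equation}\label{sum}
\sum_c[\Lambda_c]_j\le2\sqrt Q\,[\Lambda_j]_j .
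\end{equation}
Fix $c$, and take a center $z$ within $\sqrt d$ of an atom of $\Lambda_c$. This center is not selected, and all atoms of $\Lambda-\Lambda_j$ are at distance at least $L$ from it.

The Taylor polynomial $H$ of $\bar e_z\hL_c$ of a suitable degree $m_0\le Q^C$ approximates it within $\eps^2\|\Lambda_c\|_1$ on $\{|\xi|\le2\}$. In particular,
\[
\|H\|_j\le2[\Lambda_c]_j,\qquad\sup_\omega\|H\|_{j,\omega}\le2Q[\Lambda_c]_j .
\]
Fix $c_1\ge40$ so that $m\ge Q^3m_0^2$. Define $\Psi^\omega\in E_{j,z,\omega}$ by
\[
\Psi^\omega(r\theta)=e_z(r\theta)\,w^2(r)H(r\omega)\,\kappa(\ip\theta\omega).
\]
The polynomial $r\mapsto H(r\omega)$ is bounded by $2\|\Lambda_c\|_1$ on $[0,2]$, so its Chebyshev coefficients $y_l$ are bounded by $4\|\Lambda_c\|_1$. Hence $\|\Psi^\omega\|+2\eps|y|\le m^C[\Lambda_c]_j$. Now $u+\hL_j=f_*-(\hL-\hL_j)$, so \eqref{far} and \eqref{compare} give
\begin{equation}\label{each}
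|\ip{u+\hL_j}{\Psi^\omega}|\le m^C\tau[\Lambda_c]_j,\qquad\omega\in\Omega_z .
\end{equation}

Let $\mathcal K$ denote convolution with $\kappa$ in the angular variable. Then
\[
\int_{\Omega_z}\Psi^\omega\,\mu(d\omega)=W_jG_c,\qquad G_c=e_z\,\mathcal K(H\mathbf 1_{\Omega_z}).
\]
The operator $\mathcal K$ is a contraction of $L_2(\mu)$. By the Funk--Hecke formula, it multiplies spherical harmonics of degree $l$ by $\int(\kappa P_l)(\ip\theta\omega)\,d\mu$, where $P_l$ is the Gegenbauer polynomial with $|P_l|\le P_l(1)=1$. Markov's inequality gives $1-P_l(s)\le l^2(1-s)$. Also,
\[
\int\kappa(\ip\theta\omega)(1-\ip\theta\omega)\,d\mu=\frac{d-1}{m+d-1}.
\]
Thus $\|\mathcal KH-H\|_j\le Cm_0^2m^{-1}\|H\|_j$. Using \eqref{quiet}, we get
\[
\|G_c-\hL_c\|_j\le\big(2Q\sqrt{3\beta}+Cm_0^2/m+\eps\big)[\Lambda_c]_j\le CQ^{-3}[\Lambda_c]_j .
\]
Put $G=\sum_cG_c$. By \eqref{sum} and \eqref{each},
\begin{equation}\label{small}
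\|G-\hL_j\|_j\le Q^{-2}[\Lambda_j]_j,\qquad
|\ip{u+\hL_j}{W_jG}|\le m^{C_1}\tau[\Lambda_j]_j ,
\end{equation}
with a constant $C_1$ that does not depend on $B$.

Write $x=\|\hL_j\|_j$ and $\zeta=2RQ^{-2}+m^{C_1}\tau_0$, so that $[\Lambda_j]_j\le x+\zeta$. From \eqref{small},
\[
\operatorname{Re}\ip u{W_j\hL_j}+x^2\le\big(m^{C_1}\tau+(R+x)Q^{-2}\big)[\Lambda_j]_j\le(\zeta+x/4)(x+\zeta).
\]
It follows that
\begin{equation}\label{drop}
2\operatorname{Re}\ip u{W_j\hL_j}+\|\hL_j\|_j^2\le-\tfrac12x^2+\tfrac52\zeta x+2\zeta^2\le6\zeta^2 .
\end{equation}

\medskip
\emph{Step 5. Conclusion.}
Let $F=\hL-\sum_{j_0<j\le J}W_j\hL_j$. The sum has at most $Q$ terms. Since $\sum W_j\le1$, we have $|\sum W_j\hL_j|^2\le\sum W_j|\hL_j|^2$. Therefore \eqref{drop} gives
\begin{equation}\label{approx}
\|f_*-F\|^2\le R^2+6Q\zeta^2\le(1+48Q^{-3})R^2+m^C\sigma_Y^2/n .
\end{equation}

It remains to approximate $F$ from $V$. In the original units,
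\[
F=U(2^{-j_0}\cdot)\hL+\sum_{j_0<j\le J}W_j(\hL-\hL_j)+\sum_{j>J}W_j\hL .
\]
Averaging the inequality $2\int(1-\cos\ip t\xi)\,d\nu\le\eps^4$ over $|t|\le h$ shows that $\nu\{|\xi|\ge1/h\}\le C\eps^4$. So the last sum has norm at most $C\eps^2\|\Lambda\|_1$.

In the other terms, replace each $e_t$ by
\[
e_z(\xi)\sum_{|\alpha|\le m}\big(2^j(t-z)\big)^\alpha\frac{(i2^{-j}\xi)^\alpha}{\alpha!},
\]
where $z$ is a center of the relevant level nearest to $t$. The error is at most $\eps$ for $|\xi|\le2^{j+1}$. This expresses each term through local features with coefficients at most $1$. Their observable versions belong to $V$, because a found cluster has diameter at most $2QL2^{-j}$. By Lemma \ref{discr}, the distance from $F$ to $V$ is at most $m^C\eps\|\Lambda\|_1\le\tau_0$. Hence
\[
\|P_Vf_*-f_*\|^2\le(1+Q^{-2})\|f_*-F\|^2+2Q^2\tau_0^2 .
\]

Finally, $\dim V\le m^C$, and $V$ is independent of the second half of the sample. By Lemma \ref{ls}, $\|\hat f-P_Vf_*\|^2\le m^C\sigma_Y^2/n$ with probability at least $1-e^{-Q}/3$. The theorem follows from \eqref{approx} and the Pythagorean theorem.\qed

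\subsection{Proof of Theorem \ref{sphere}}

Let $[\Lambda]=\|\hL\|_{L_2(\mu)}+2^{-D}\|\Lambda\|_1$. We first allow a dependence on the diameter of the support. The exact exponent of the diameter is essential.

\begin{lemma}\label{cap}
If $\Lambda$ has at most $k$ atoms, contained in a ball of radius $\Delta\ge1$, then $\sup_\Sph|\hL|\le(2kD)^C\Delta^{(d-1)/4}[\Lambda]$.
\end{lemma}

\begin{proof}
After a translation and a rotation, the atoms satisfy $|t|\le\Delta$ and we must bound $\hL$ at the north pole. Write $\theta=(x,\sqrt{1-x\cdot x})$, where $x$ lies in the ball $\mathcal B\subset\R^{d-1}$ of radius $\Delta^{-1/2}/8$. For $t=(t',t_d)$,
\[
e_t(\theta)=e^{it_d}\,e^{i\ip{t'}x}\exp\big(it_d(\sqrt{1-x\cdot x}-1)\big).
\]
The last factor is holomorphic and bounded by $2$ on the complex ball of radius $\Delta^{-1/2}/2$. On $\mathcal B$ it is therefore within $4^{-D}$ of its Taylor polynomial of degree $D$.

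Thus Lemma \ref{flat} applies on $\mathcal B$, with order $k(D+1)$ and $\eta=2^{-D}\|\Lambda\|_1$. The normalized $L_2(\mathcal B)$-norm of $\hL$ is at most $C\Delta^{(d-1)/4}\|\hL\|_{L_2(\mu)}$, and the claim follows.
\end{proof}

Let $N(k)$ be the least $N\ge1$ such that $\sup_\Sph|\hL|\le N[\Lambda]$ for all $\Lambda$ with at most $k$ atoms. Clearly $N(1)=1$.

Let $k\ge2$ and $N=N(\lfloor k/2\rfloor)$. In any partition of the atoms, at most one part has more than $k/2$ of them. Hence Lemma \ref{clusters} applies with $\rho=\delta_1$, $j=0$ and $\eps=2^{-D}$. The clusters have diameter at most $kL_0$, so Lemma \ref{cap} gives
\[
\sup_\Sph|\hL|\le(2kD)^C(kL_0)^{(d-1)/4}\sum_c[\Lambda_c]\le(2kD)^{C}N[\Lambda].
\]
The exponents $4/(d-1)$ and $(d-1)/4$ have cancelled, leaving the first power of $N$. Thus $N(k)\le(2kD)^CN(\lfloor k/2\rfloor)$, and iteration proves \eqref{nik}.

To bound $\dir(S)$, apply \eqref{nik} to $\theta\mapsto\hL(r\theta)$ and take $L_2$-norms with respect to $w^2(2^{-j}r)\rho(dr)$, a measure of mass at most $1$.\qed

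\subsection{Proof of Theorem \ref{poly}}

Suppose first that $S$ lies in a hyperplane, which we may translate to the origin. Then $\hL(r\theta)$ is a sum of $k$ exponentials in the projection of $\theta$ onto this hyperplane. The projection of $\mu$ has density bounded below on the unit ball of the hyperplane. Lemma \ref{flat} gives the bound on each sphere, and we integrate in $r$.

Now let $K$ be extendable. Then $\nu$ is a mixture of projections of uniform measures on spheres of $\R^{d+1}$. Apart from an atom at the origin, which plays no role, the components have densities
\[
v(\xi)=c\,r_0^{1-d}(r_0^2-|\xi|^2)^{-1/2},\qquad|\xi|<r_0 .
\]
Squared norms are linear in $\nu$, so it suffices to treat one component. By dilation we may take $j=0$.

Let $\mathcal B=\{|\xi|\le r_0\wedge2\}$ and $F(\xi)=w(|\xi|)\hL(\xi)$. The Fourier coefficients of $w(|\xi|)$ on $[-\pi,\pi]^d$ are $O(e^{-c\sqrt{|l|}})$. Hence $F$ is within $\eps\|\Lambda\|_1$ on $\mathcal B$ of a sum of $k(CD)^{2d}$ exponentials. Moreover, $v\ge v(0)$ on $\mathcal B$, and $\nu(\mathcal B)\le Cv(0)\operatorname{vol}(\mathcal B)$; for the latter, consider $r_0\le4$ and $r_0>4$ separately. Lemma \ref{flat} now yields
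\[
\|\hL\|_{0,\theta}\le\nu(\mathcal B)^{1/2}\sup_{\mathcal B}|F|\le(2kD)^C[\Lambda]_0 .\qed
\]

\begin{thebibliography}{99}
\bibitem{BRT} P. Bickel, Y. Ritov and A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 2009.
\bibitem{CCSW} D. Cai, X. Chen, X. Shao and Y. Wang. Improved algorithms for learning Fourier-sparse signals. arXiv:2608.06385.
\bibitem{CFG} E. Cand\`es and C. Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.} 67, 2014.
\bibitem{CMS} G. Chandrasekaran, R. Meka and K. Stavropoulos. Sparse linear regression is easy on random supports. arXiv:2511.06211.
\bibitem{CKPS} X. Chen, D. Kane, E. Price and Z. Song. Fourier-sparse interpolation without a frequency gap. \emph{FOCS}, 2016.
\bibitem{DHL} A. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. \emph{Bernoulli} 23, 2017.
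\bibitem{DH} R. Duda and P. Hart. Use of the Hough transformation to detect lines and curves in pictures. \emph{Comm. ACM} 15, 1972.
\bibitem{Er} T. Erd\'elyi. Inequalities for exponential sums. \emph{Sb. Math.} 208, 2017.
\bibitem{FL} J. Fan and J. Lv. Sure independence screening for ultrahigh dimensional feature space. \emph{J. R. Stat. Soc. B} 70, 2008.
\bibitem{GM} E. Gilbert and S. Morgan. Optimum design of directive antenna arrays subject to random variations. \emph{Bell Syst. Tech. J.} 34, 1955.
\bibitem{GHS} R. Griesmaier, M. Hanke and J. Sylvester. Far field splitting for the Helmholtz equation. \emph{SIAM J. Numer. Anal.} 52, 2014.
\bibitem{KKMR1} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. On the power of preconditioning in sparse linear regression. \emph{FOCS}, 2021.
\bibitem{KKMR2} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Feature adaptation for sparse linear regression. arXiv:2305.16892.
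\bibitem{KKMR3} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409.
\bibitem{KPS} A. Kneip, D. Po\ss{} and P. Sarda. Functional linear regression with points of impact. \emph{Ann. Statist.} 44, 2016.
\bibitem{KM} V. Koltchinskii and S. Minsker. $L_1$-penalization in functional linear regression with subgaussian design. \emph{J. \'Ec. polytech. Math.} 1, 2014. arXiv:1307.8137.
\bibitem{Kos} G. K\'os. Two Tur\'an type inequalities. \emph{Acta Math. Hungar.} 119, 2008.
\bibitem{Ost} D. Ostrovskii. Near-optimal and tractable estimation under shift-invariance. arXiv:2411.03383.
\bibitem{PKP} C. Poon, N. Keriven and G. Peyr\'e. The geometry of off-the-grid compressed sensing. \emph{Found. Comput. Math.} 23, 2023.
\bibitem{TBR} G. Tang, B. Bhaskar and B. Recht. Near minimax line spectral estimation. \emph{IEEE Trans. Inform. Theory} 61, 2015.
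\bibitem{Uz} A. Uzkov. An approach to the problem of optimum directive antennae design. \emph{Dokl. Akad. Nauk SSSR} 53, 1946.
\bibitem{Ve} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge Univ. Press, 2012.
\end{thebibliography}

\appendix
\section{Technical background and remaining proofs}

\subsection{Exponential polynomials on convex sets}

An exponential polynomial of order $N$ is a function $\sum_lP_l(s)e^{i\lambda_ls}$ with real $\lambda_l$ and $\sum_l(\deg P_l+1)\le N$. The next lemma uses the annihilating polynomials of Tur\'an and Hal\'asz. See \cite{Kos,Er} for sharp versions in one variable.

\begin{lemma}\label{flat}
Let $F$ be continuous on a convex body $\mathcal B$ of dimension at most $d$. Suppose that on every segment in $\mathcal B$ it is uniformly within $\eta$ of an exponential polynomial of order $N$. Then
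\[
\sup_{\mathcal B}|F|\le(2N)^C\big(\|F\|_{L_2(\mathcal B)}+\eta\big),
\]
where the norm is taken with respect to normalized Lebesgue measure.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $r=1-1/N$ and $P(z)=(1-z)\sum_{l<N^2}(rz)^l$. Then $P(0)=1$ and $P(1)=0$. On the unit circle,
\[
|P(z)|\le\frac2{1+r}\big(1+r^{N^2}\big)\le(1+1/N)^2 .
\]
Fix $x_0,x\in\mathcal B$ and put $x_s=x_0+s(x-x_0)/N^3$. Let $f(s)=\sum_lP_l(s)e^{i\lambda_ls}$ approximate $F(x_s)$ for $0\le s\le N^3$. Expand
\[
\prod_lP(e^{-i\lambda_l}z)^{\deg P_l+1}=\sum_{s=0}^{N^3}b_sz^s .
\]
Then $b_0=1$, $\sum|b_s|^2\le e^4$ and $\sum b_sf(s)=0$. Hence
\[
|F(x_0)|^2\le C\sum_{s=1}^{N^3}\big(|F(x_s)|^2+\eta^2\big).
\]
Average over $x\in\mathcal B$. For $s\ge1$, the map $x\mapsto x_s$ sends $\mathcal B$ into itself with Jacobian at least $N^{-3d}$, which gives the claim.
\end{proof}

\subsection{Discretization of the features}

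\begin{lemma}\label{discr}
Every feature satisfies $\|\widetilde\Psi-\Psi\|\le m^C\eps^2$.
\end{lemma}

\begin{proof}
The function $\Phi$ is $W_0$ or $U$, multiplied by a function that is holomorphic and bounded by $C^m$ in a fixed complex neighborhood of the support. Its derivatives of order $l$ are therefore at most $C^{m+l}(l!)^2$. Integrating by parts about $c\sqrt{|t|}$ times gives $|\phi(t)|\le C^me^{-c\sqrt{|t|}}$. Hence $\int_{|t|>m^3}|\phi|\le4^{-m}\le\eps^2$. Also $\int_{|t|\le m^3}|\phi|\le m^C$, because $|\Phi|\le m^C$. Now use $\Psi=\int\phi(t)X(z+2^{-j}t)\,dt$ and $\|X(t)-X(t^\circ)\|\le\eps^2$ for $|t|\le3$.
\end{proof}

\subsection{Least squares in a subgaussian space}

Adjoining independent normal variables to $\mathcal L$ gives a subgaussian space with constant $\Gamma\vee1$. The next lemma therefore covers both stages of the estimator.

\begin{lemma}\label{ls}
Let $E$ be a subspace of dimension at most $l$ of the complexification of $\mathcal L$. Let $s\ge1$ and $n\ge C(l+s)$. With probability at least $1-e^{-s}$, the empirical norm satisfies $\|f\|/2\le\|f\|_n\le2\|f\|$ on $E$, and the least squares fit $\hat f_E$ satisfies
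\[
\|\hat f_E-P_EY\|\le C\sigma_Y\sqrt{(l+s)/n}.
\]
\end{lemma}

\begin{proof}
For an isotropic subgaussian vector of dimension at most $2l+1$, the sample second moment matrix is within $\eta=C\sqrt{(l+s)/n}$ of the identity in operator norm, with probability at least $1-e^{-s}$ \cite[Theorem 5.39 and Remark 5.40]{Ve}. Apply this to an orthonormal basis of the real space spanned by $Y$ and the real and imaginary parts of the elements of $E$. On its complexification,
\[
|\ip fg_n-\ip fg|\le\eta\|f\|\|g\| .
\]
This gives the first claim. For $f=\hat f_E-P_EY$, the normal equations give $\|f\|_n^2=\ip{Y-P_EY}f_n\le\eta\sigma_Y\|f\|$, and the second claim follows.
\end{proof}

\end{document}
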